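# Estimation with geometric constraints: an unknown link is asymptotically free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plan, Vershynin and Yudovina bounded the error of estimating a structured signal from Gaussian measurements passed through an unknown link. We improve their theorem in two ways. First, an estimator that does not know the link attains the exact minimax risk of an oracle that does, up to an additive $o(1)$ and a factor $1+o(1)$ in the sample size. This holds for every link with finite, nonzero mutual information, uniformly over all dimensions and constraint sets. Second, we prove a finite-sample bound with no assumption on the link. Its estimator retains their guarantee up to a constant, and improves the rate from $m^{-1/2}$ to essentially $m^{-1}$ whenever the unknown link has a jump. We give matching lower bounds for piecewise smooth links.

## 1. The problem and previous results

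Let $S$ be the unit sphere of $\mathbb R^n$. A *link* is a Markov kernel $Q$ from $\mathbb R$ to $\mathbb R$. We observe $m$ independent pairs
$$a_i\sim N(0,I_n),\qquad y_i\sim Q(\cdot\mid\langle a_i,u\rangle),$$
where $u\in S$ and $Q$ are unknown. The norm of the signal is absorbed into $Q$.

Let $X\sim N(0,1)$ and $Y\sim Q(\cdot\mid X)$. We call $Q$ *informative* if $X$ and $Y$ are not independent. When the moments exist, put
$$\mu=\mathbb E XY,\qquad \sigma^2=\operatorname{Var}(XY),\qquad \eta^2=\mathbb EY^2 .$$
By reflecting both $u$ and $Q$, we may assume $\mu\ge0$.

The main theorem of Plan, Vershynin and Yudovina [1] is the following. If $K$ is closed and star-shaped about $0$, and $\mu u\in K$, then $\hat x_{\rm PVY}=P_K(m^{-1}\sum y_ia_i)$ satisfies, for all $t>0$,
$$\mathbb E\|\hat x_{\rm PVY}-\mu u\|\le t+\frac2{\sqrt m}\Big(\sigma+\eta\frac{w_t(K)}t\Big).\tag{1}$$
Here $P_K$ is the metric projection and $w_t(K)=\mathbb E\sup\{\langle g,x-x'\rangle:x,x'\in K,\ \|x-x'\|\le t\}$, with $g\sim N(0,I_n)$.

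They prove that (1) is optimal up to constants under three restrictions: high noise, a special class of monotone links, and sets for which Sudakov's inequality can be reversed. The closest other results are as follows.

* **Unknown link.** The generalized Lasso improves the link-dependent constants [2], and its asymptotic error is known exactly [3]. Abdalla, Balan and Chen [4] give guarantees uniform over signals, including for links with jumps. For sparse signals these rates are all of order $m^{-1/2}$, and recovering $u$ requires $\mu\ne0$.
* **General sets.** Local entropy, rather than mean width, governs constrained mean estimation [5]. Peng, Prasadan and Neykov [6] prove this for star-shaped sets and finite variance, under a sample-size condition. Their result applies to the vectors $y_ia_i$. It improves the geometric term in (1), but not the dependence on the link.
* **Known link.** Exact Bayes risks are known asymptotically for product priors [7]. On the whole sphere, $O_Q(n/\delta^2)$ samples give accuracy $\delta$ [8]. Rates of order $m^{-1}$, up to logarithms, are known for sign measurements [9] and for a parametric change-plane model [10].

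To my knowledge, no earlier result matches the known-link risk for general links and general sets.

**Conventions.** Estimators may be randomized. The constants $c,C$ are absolute, while $c_Q,C_Q$ depend only on $Q$. The sign of $u$ is not identifiable, so we use the sine distance
$$d(u,v)=\sqrt{1-\langle u,v\rangle^2},$$
which is a metric on lines. Its closed balls are denoted $B(u,r)$. We always have $d(u,v)\le\|u-v\|$, and $\|u-v\|\le\sqrt2\,d(u,v)$ when $\langle u,v\rangle\ge0$.

This loss corresponds to the one in (1). If $x$ is a multiple of $v\in S$, then $\|x-\mu u\|\ge\mu\, d(v,u)$. Conversely, use $\ell$ fresh observations to form $x(v)=(\ell^{-1}\sum y_i\langle a_i,v\rangle)v$. Each summand has mean $\mu\langle u,v\rangle$ and variance at most $\sigma^2+\eta^2$, so
$$\mathbb E\|x(v)-\mu u\|\le\mu\,d(v,u)+(\sigma+\eta)/\sqrt\ell.\tag{2}$$

## 2. New results

### Exact optimality for every set

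For nonempty $T\subseteq S$, let
$$\mathcal M_N(T,Q)=\inf_{\tilde u}\sup_{u\in T}\mathbb E\,d(\tilde u,u),$$
where the infimum is over estimators that use $N$ observations and **know $Q$**.

**Theorem 1.**

(a) There are estimators $\hat u$, constructed from $m$ and $T$ alone, with the following property. For every link with $0<I(X;Y)<\infty$ and every $\gamma\in(0,1)$, there is $m_0(Q,\gamma)$ such that
$$\sup_{u\in T}\mathbb E\,d(\hat u,u)\le\mathcal M_{\lfloor(1-\gamma)m\rfloor}(T,Q)+\gamma$$
for all $m\ge m_0$, all $n$ and all $T\subseteq S$.

(b) There are estimators $\hat x$, constructed from $m$ and $K$ alone, with the following property. If $I(X;Y),\sigma,\eta$ are finite and $m\ge m_0(Q,\gamma)$, then for all $n$ and all star-shaped $K$,
$$\sup_{u:\,\mu u\in K}\mathbb E\|\hat x-\mu u\|\le\inf_{\tilde x}\ \sup_{u:\,\mu u\in(1+\gamma)K}\mathbb E\|\tilde x-\mu u\|+\gamma .$$
The infimum is over estimators that know $Q$ and use $\lfloor(1-\gamma)m\rfloor$ observations.

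(c) Part (a) is false if the hypothesis $I(X;Y)<\infty$ is dropped.

The essential point is that $m_0$ depends on neither the dimension nor the set. In high dimension, the right side of (1) is therefore replaced by the oracle's minimax risk, with leading constant one.

Finite information holds for every finite-valued response. It also holds for $Y=f(X)+\text{Gaussian noise}$ with $\mathbb Ef(X)^2<\infty$, and for $Y=f(X+\text{Gaussian noise})$ with arbitrary $f$. The last model is the one in the optimality theory of [1], whose three restrictions are thus removed.

### A finite-sample bound for every link

The additive $\gamma$ in Theorem 1 hides the rate at which small errors decay. The next results give that rate.

For $h\in\{2^{-j}:j\ge1\}$, define the *local entropy* $D(h)$ as follows: $e^{D(h)}$ is the largest size of a subset of some $T\cap B(u,5h)$, $u\in T$, whose pairwise distances exceed $h/64$. Maxima over $h$ always refer to these dyadic values.

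The link enters through its *profile*. Let $Z,W$ be independent standard normals, let $X=\sqrt{1-\theta^2}\,Z+\theta W$, and let $Y\sim Q(\cdot\mid X)$. Put
$$R(\theta)=\mathbb E\big(\mathbb E[W\mid Y,Z]^2\big),\qquad R_k(\theta)=\sup\sum_{l=1}^k\frac{(\mathbb E\,W\mathbf 1_{B_l}(Y,Z))^2}{\mathbb P((Y,Z)\in B_l)}.$$
The supremum is over $k$ disjoint rectangles, meaning products of intervals, with $0/0=0$. Martingale convergence gives $R_k\uparrow R$. Write $R_k[h]=\inf_{h\le\theta\le1.01h}R_k(\theta)$.

Cauchy–Schwarz gives $R(\theta)\ge\mu^2\theta^2/\eta^2$. This lower bound is the signal-to-noise ratio used by (1), and $R$ can be much larger.

**Theorem 2.** For every $T\subseteq S$ and $m\ge3$ there is an estimator $\hat u$, constructed from $T$ and $m$ alone, such that the following hold for every $u\in T$ and every link.

(a) Let $t_1,\dots,t_J\ge1$. Suppose that for each $j\le J$ there is $k_j\ge1$ with
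$$m\,R_{k_j}[2^{-j}]\ge C\big(D(2^{-j})+(k_j+t_j)\log m\big).\tag{3}$$
Then $\mathbb P\big(d(\hat u,u)>4\cdot2^{-J}\big)\le\sum_{j\le J}e^{-t_j}$.

(b) If $\sigma,\eta<\infty$, then for every $\delta>0$,
$$\mu\,\mathbb E\,d(\hat u,u)\le C\Big(\mu\delta+\frac{\sigma+\eta\sqrt{1+\bar D(\delta)}}{\sqrt m}\Big),$$
where $\bar D(\delta)=\max_{h\ge\delta}D(h)$ and an empty maximum is $0$.

Part (a) is the new bound. Part (b) is close to what [6] provides, and shows that nothing is lost: in §4.5 we use it to recover (1), up to an absolute constant, under the original hypotheses.

The same profile limits estimators that know the link.

**Theorem 3.** Let $\mathcal I(\theta)=\int_0^\theta R(s)\,ds/s$. If $m\,\mathcal I(\min(5h,1))\le(D(h)-3)/2$, then every estimator, even one that knows $Q$, satisfies $\mathbb P(d(\hat u,u)>h/128)\ge1/2$ for some $u\in T$.

Say that $Q$ *has a jump* if, for some $y_0$, the function $x\mapsto Q((-\infty,y_0]\mid x)$ has distinct one-sided limits at some point. Say that $Q$ is *piecewise smooth* if there are finitely many breakpoints and a constant $L$ such that, on each open interval they determine,
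$$\operatorname{Hel}\big(Q(\cdot|x),Q(\cdot|x')\big)\le L(1+|x|+|x'|)^L|x-x'|.$$
Here $\operatorname{Hel}^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$.

**Corollary 4.** Let $Q$ be informative. Put $\beta=1$ if $Q$ has a jump, and $\beta=2$ otherwise. Let $\delta=2^{-J}$ and $t\ge1$. The estimator of Theorem 2 has error at most $4\delta$, with probability at least $1-2e^{-t}$, provided
$$m\ge C_Q\Big(\max_{h\ge\delta}\frac{D(h)}{h^\beta}+\frac{t\log m}{\delta^\beta}\Big).$$
Conversely, suppose $Q$ is also piecewise smooth. Any estimator, even knowing $Q$, that has error at most $\delta/128$ with probability greater than $1/2$ throughout $T$ needs
$$m\ge c_Q\max_{h\ge\delta}\frac{D(h)-3}{h^\beta}.$$

**Examples.** For $s$-sparse unit vectors with $s\ge2$, standard packing estimates give $D(h)\asymp s\log(en/s)$. The error is then
$$O_Q\bigg(\Big(\frac{s\log(en/s)+\log m}{m}\Big)^{1/\beta}\bigg).$$
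The case $\beta=1$ includes $Y=f(X)+\xi$ for any unknown $f$ with a jump and any independent noise $\xi$, with no moment assumption. For such links the bounds of [1–4] give at best the square root of this rate.

For $T=S\cap\sqrt sB_1^n$, Sudakov's inequality gives $D(h)\le Cs\log(2n)/h^2$. A jump then improves the rate $(s\log n/m)^{1/4}$ of [1] to $(s\log n/m)^{1/3}$.

**Scope.** Theorems 1 and 2 use different estimators, and $m_0$ is not explicit. Unlike $\hat x_{\rm PVY}$, neither estimator is claimed to be computationally efficient. For general links, the lower bounds of [8] are evidence that efficiency is impossible at these sample sizes.

## 3. Proof of Theorem 1

We first build a list of subexponential size that contains an answer as good as the oracle's. We then select from the list by measuring dependence on held-out data. The first step uses the idea of channel simulation [11]. The second is in the spirit of maximum mutual information decoding, due to Goppa and to Csiszár and Körner [12].

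### 3.1 Short lists

A *finite model* $\lambda=(b,q,\rho,\varepsilon)$ consists of:

* a quantizer $b:\mathbb R\to[L]$ whose cells are intervals with rational or infinite endpoints;
* a kernel $q$ from $\mathbb R$ to $[L]$ that is a step function with finitely many rational breakpoints and rational values;
* positive rationals $\rho,\varepsilon$ such that, for all $N$, Hamming balls of radius $\rho N$ in $[L]^N$ have at most $e^{\varepsilon N}$ points.

There are countably many finite models. Given $L$ and $\varepsilon$, the last condition holds for all small $\rho$, by the entropy bound on Hamming balls.

A *list decoder* is a randomized map from $a_1,\dots,a_N$ and a label vector in $[L]^N$ to a nonempty finite list $\mathcal L\subset S$. Its *risk* under a kernel is $\sup_{u\in T}\mathbb E\,d(u,\mathcal L)$. Its *thickening* outputs the union of its lists over all label vectors within Hamming distance $\rho N$ of the input, using the same random seed. Thickening multiplies the size bound by at most $e^{\varepsilon N}$.

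Suppose two kernels satisfy $\rho':=\mathbb E\operatorname{TV}(q(\cdot|X),q'(\cdot|X))<\rho$. Couple their labels maximally, given the $a_i$. The number of disagreements is $\operatorname{Bin}(N,\rho')$, so
$$\text{risk of the thickening under }q'\ \le\ \text{risk of the decoder under }q\ +\ e^{-2(\rho-\rho')^2N}.\tag{4}$$

Given $\lambda,T,N$, consider the decoders with lists of size at most $e^{4\varepsilon N}$. Choose one whose risk under $q$ is within $1/N$ of the infimum. Thicken it and apply it to the labels $b(y_i)$. Call the result $\mathcal L_{\lambda,T,N}$. It has at most $e^{5\varepsilon N}$ points, and its construction does not involve $Q$.

**Lemma 5.** Suppose $I(X;Y)<\infty$ and $\varepsilon>0$ is rational. There are a finite model $\lambda$ with this $\varepsilon$ and a sequence $o_N\to0$, both depending only on $Q$ and $\varepsilon$, such that under $Q$, for all $n$ and $T$,
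$$\sup_{u\in T}\mathbb E\,d(u,\mathcal L_{\lambda,T,N})\le\mathcal M_N(T,Q)+o_N.$$

*Proof.* Along refining dyadic quantizers, $I(X;b(Y))\uparrow I(X;Y)$; see [13]. Choose $b$ such that
$$I(X;Y\mid b(Y))=I(X;Y)-I(X;b(Y))<\varepsilon.$$
Let $\nu_l$ be the law of $Y$ given $b(Y)=l$. The law of $Y$ given $(X,b(Y))$ has a density $f(X,\cdot)$ with respect to $\nu_{b(Y)}$. The variable $\log f(X,Y)$ is integrable with mean less than $\varepsilon$. By the law of large numbers,
$$p_N:=\mathbb P\Big(\prod_{i\le N}f(X_i,Y_i)>e^{\varepsilon N}\Big)\to0.$$
This sequence does not depend on $n$, $T$ or $u$.

Take an estimator $\tilde u$ with risk at most $\mathcal M_N(T,Q)+1/N$. Define an auxiliary decoder that sees only the $a_i$ and $b(y_i)$. It draws $M=\lceil e^{2\varepsilon N}\rceil$ independent response vectors from $P'=\bigotimes_i\nu_{b(y_i)}$, and lists the outputs of $\tilde u$ on them, with a common seed.

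Condition on the $a_i$, the labels and that seed. Let $P$ be the conditional law of the true response vector. Let $G_t$ be the set of response vectors on which $d(\tilde u,u)\le t$. The list misses $B(u,t)$ with probability $(1-P'(G_t))^M$, and
$$(1-P'(G_t))^M\le P(G_t^c)+e^{-\varepsilon N/2}+P\big(dP/dP'>e^{\varepsilon N}\big).\tag{5}$$
Indeed, if $P'(G_t)\ge e^{-3\varepsilon N/2}$, the left side is at most $\exp(-e^{\varepsilon N/2})\le e^{-\varepsilon N/2}$. Otherwise $P(G_t)$ is at most the sum of the last two terms, so the right side is at least $1$.

Average (5) and integrate over $t\in[0,1]$. Under the quantized link $Q_b$, the auxiliary decoder has risk at most
$$\mathcal M_N(T,Q)+1/N+e^{-\varepsilon N/2}+p_N.$$

Now choose an admissible $\rho$. Then choose a rational step kernel $q$ with $\mathbb E\operatorname{TV}(q(\cdot|X),Q_b(\cdot|X))<\rho$, which is possible by density of step functions in $L^1$. For large $N$, the thickened auxiliary decoder has size at most $e^{4\varepsilon N}$. By (4), its risk under $q$ is at most $\mathcal M_N(T,Q)+o(1)$.

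The near-optimal decoder used to define $\mathcal L_{\lambda,T,N}$ therefore satisfies the same bound. A second application of (4), from $q$ back to $Q_b$, finishes the proof. ∎

### 3.2 A dependence measure that orders directions

Let $\Psi$ be the class of 1-Lipschitz functions with Gaussian mean zero. Every $\psi\in\Psi$ satisfies $|\psi(z)|\le1+|z|$. Enumerate as $(\tau_l,\psi_l)$ all pairs consisting of a rational number and an element of a fixed countable subset of $\Psi$ that is dense in Gaussian $L^2$. Define
$$\Phi_l(v)=\mathbb E\big[\mathbf 1\{y\le\tau_l\}\psi_l(\langle a,v\rangle)\big],\qquad\Phi=\sup_l\Phi_l.$$
These depend only on $Q$ and on $\alpha=\langle u,v\rangle$.

**Lemma 6.** If $Q$ is informative, $\Phi$ is a continuous, strictly decreasing function of $d(u,v)\in[0,1]$. Moreover, $\max_{l\le m}\Phi_l\to\Phi$ uniformly in $\alpha\in[-1,1]$.

*Proof.* Write $\langle a,v\rangle$ as $Z_\alpha=\alpha X+\sqrt{1-\alpha^2}\,G$, with $G$ an independent standard normal. The Lipschitz condition makes the $\Phi_l$ equicontinuous in $\alpha$. Hence $\Phi$ is continuous, and Dini's theorem gives uniform convergence.

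By density, the supremum may be taken over all of $\Psi$. In particular, $\Phi$ is even in $\alpha$. For $0\le r\le1$ and $\psi\in\Psi$, the function $z\mapsto\mathbb E\psi(rz+\sqrt{1-r^2}\,G)$ is centered and $r$-Lipschitz. Hence
$$\Phi(r\alpha)\le r\,\Phi(\alpha).$$

It remains to show that $\Phi(\alpha)>0$ for $\alpha\neq0$. For some rational $\tau$, the function $\mathbb P(Y\le\tau\mid X)$ has a nonzero Hermite coefficient of some order $k\ge1$. The corresponding coefficient of $\mathbb P(Y\le\tau\mid Z_\alpha)$ is $\alpha^k$ times this one. That function is therefore nonconstant, so it correlates positively with some element of $\Psi$. ∎

By compactness, for each $\gamma>0$ there is $\Delta=\Delta(Q,\gamma)>0$ such that
$$\Phi(v)\ge\Phi(v')-\Delta\quad\Longrightarrow\quad d(v,u)\le d(v',u)+\gamma/2.\tag{6}$$

### 3.3 Proof of (a)

We prove a stronger statement. *Given nonempty sets $T_1,T_2,\dots\subseteq S$, one estimator satisfies (a) for every $T_r$, with $m_0=m_0(Q,\gamma,r)$.*

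Fix an enumeration $(\lambda_k,r_k,g_k)$ of all triples consisting of a finite model, a positive integer and a rational in $(0,1)$. Let $\varepsilon_k$ be the parameter of $\lambda_k$, and let $N_k=\lfloor(1-g_k)m\rfloor$.

For each $k\le m$ with $N_k\ge1$, compute $\mathcal L_k=\mathcal L_{\lambda_k,T_{r_k},N_k}$ from the first $N_k$ observations. Give each $v\in\mathcal L_k$ the score
$$\max_{l\le m}\frac1{m-N_k}\sum_{i>N_k}\mathbf 1\{y_i\le\tau_l\}\psi_l(\langle a_i,v\rangle)-s_k,\qquad s_k=C_0\sqrt{\frac{\varepsilon_km+\log m}{g_km}}.$$
Output a point $\hat u$ of highest score. If there are no lists, output any point.

The summands have bounded sub-Gaussian norm, and the observations with $i>N_k$ are independent of $\mathcal L_k$. There are at most $m$ lists and $m$ test functions, and $|\mathcal L_k|\le e^{5\varepsilon_km}$. For a large absolute $C_0$, Hoeffding's inequality and a union bound show that, with probability at least $1-1/m$, every average is within its $s_k$ of its mean. On this event,
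$$\Phi(\hat u)\ge\max_{l\le m}\Phi_l(v)-2s_k\qquad\text{for all }k\text{ and }v\in\mathcal L_k.\tag{7}$$

Given $Q,\gamma,r$, choose rationals $g\le\gamma$ and $\varepsilon$ with $2C_0\sqrt{\varepsilon/g}<\Delta/2$. Take $\lambda$ from Lemma 5, and let $k$ be the index of $(\lambda,r,g)$.

For large $m$, Lemma 6 and (7) give $\Phi(\hat u)\ge\Phi(v)-\Delta$ for all $v\in\mathcal L_k$. By (6) and Lemma 5, every $u\in T_r$ satisfies
$$\mathbb E\,d(\hat u,u)\le\mathcal M_{N_k}(T_r,Q)+o_{N_k}+\gamma/2+1/m.$$
Since $\mathcal M_N$ is nonincreasing in $N$, the claim follows. None of the thresholds on $m$ depended on $n$ or on the sets. ∎

### 3.4 Proof of (b)

Enumerate the positive rationals as $q_r$. Put $T_r=S\cap K/q_r$, replacing an empty set by $S$. Compute $\hat u$ as in §3.3 from $m-\lceil\sqrt m\rceil$ observations, and compute $\hat x=x(\hat u)$ from the rest.

If $\mu=0$, inequality (2) suffices. Otherwise fix $q_r\in[\mu/(1+\gamma),\mu]$. Since $K$ is star-shaped,
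$$\{u:\mu u\in K\}\subseteq T_r\subseteq\{u:\mu u\in(1+\gamma)K\}$$
whenever the first set is nonempty. The oracle risk in (b) is then at least $\mu\mathcal M_{\lfloor(1-\gamma)m\rfloor}(T_r,Q)$. Apply §3.3 with $\gamma/(2+2\mu)$ in place of $\gamma$, and then (2). ∎

### 3.5 Proof of (c)

Let $T=\{e_1,\dots,e_n\}$ and $Y=f(X)$, where $f$ is a two-sided Brownian path. For almost every $f$, independent normals $X,X'$ satisfy $f(X)\ne f(X')$ almost surely. Thus the link is informative and $\mathcal M_1(T,Q)=0$.

If (a) held for these links, dominated convergence would make the Bayes risk tend to $0$ as $m\to\infty$, uniformly in $n$. Here the prior draws $f$ and an independent uniform index $j^*$.

Fix $m$, and let $a^{(j)}\in\mathbb R^m$ be the $j$th column of the design. After averaging over $f$, the response vector has a positive Gaussian density $p(y\mid a^{(j^*)})$. The posterior weights are therefore $\pi_j\propto p(y\mid a^{(j)})$.

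Given $j^*$, $y$ and the true column, the other unnormalized weights are i.i.d. and positive. Hence $\mathbb E\pi_{j^*}\to0$ as $n\to\infty$. The probability of identifying $j^*$ is at most
$$\mathbb E\max_j\pi_j\le\Big(\mathbb E\sum_j\pi_j^2\Big)^{1/2}=(\mathbb E\pi_{j^*})^{1/2}\to0.$$
An error below $1/\sqrt2$ would identify $j^*$. So for every $m$ the Bayes risk is at least $1/\sqrt2-o(1)$ as $n\to\infty$, a contradiction. ∎

## 4. Proof of Theorem 2

We descend through local nets, following Le Cam, Birgé and Neykov [5]. The statistic slices the data, as in sliced inverse regression [14], but in both the response and a provisional index. We also add an artificial noise coordinate, a device related to denoising score matching [15]. It turns each refinement step into the estimation of a line to constant accuracy.

### 4.1 Lifting

Append an independent $N(0,1)$ coordinate to each $a_i$. Let $A$ be the resulting $m\times(n+1)$ matrix. For $v,p\in S$ and a scale $h$, put
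$$V=(\sqrt{1-h^2}\,v,\ h),\qquad P=(p,0),\qquad U=(u,0).$$
Write the projection of $P$ onto $V^\perp$ as $\theta_v(p)e_v(p)$, where $e_v(p)$ is a unit vector and
$$\theta_v(p)=\sqrt{h^2+(1-h^2)d(p,v)^2}\ \ge h.$$
Then
$$\frac{h\,d(p,u)}{\theta_v(p)\theta_v(u)}\le d\big(e_v(p),e_v(u)\big)\le\frac{d(p,u)}h.\tag{8}$$
To see this, compute the volume spanned by $V,P,U$ in two ways:
$$\theta_v(p)\theta_v(u)\,d\big(e_v(p),e_v(u)\big)=d(p,u)\operatorname{dist}\big(V,\operatorname{span}(P,U)\big).$$
The last distance lies between $h$ and $\theta_v(u)$, which gives (8).

### 4.2 The estimator

For a center $v$, let $z=AV$. Define a finite family $\mathcal E(v)$ of subspaces of $\mathbb R^m$, each labelled with a penalty $\kappa$:

* the space $\operatorname{span}(y)$, with $\kappa=3$;
* for $1\le k\le m$, every span of $k$ vectors of the form $(\mathbf 1_B(y_i,z_i))_{i\le m}$ with $B$ a rectangle, with $\kappa=5\sqrt{k\log m}$. These are the spaces of *order $k$*.

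Rectangles cut out at most $m^4$ subsets of $m$ points, so there are at most $m^{4k}$ spaces of order $k$. Hence
$$\sum_{E\in\mathcal E(v)}e^{-(\kappa(E)-\sqrt{\dim E})^2/2}\le e^{-2}+\sum_{k\ge1}m^{-4k}<1.\tag{9}$$

Start from any $v_1\in T$. At stage $j$, put $h=2^{-j}$. Let $\mathcal N_j$ be a fixed maximal subset of $T$ with pairwise distances exceeding $h/64$, and let $\mathcal C_j=\mathcal N_j\cap B(v_j,3h)$. Maximize
$$\|\Pi_EAe_v(p)\|-\Lambda\kappa(E),\qquad\Lambda=6001,$$
over $v,p\in\mathcal C_j$ and $E\in\mathcal E(v)$. Here $\Pi_E$ is the orthogonal projection onto $E$. Let $v_{j+1}$ be the maximizing $p$.

Since $d(v_{j+1},v_j)\le3\cdot2^{-j}$, the lines converge. Let $\hat u$ be a unit vector spanning their limit. Then
$$d(v_{J+1},u)\le2^{-J}\quad\Longrightarrow\quad d(\hat u,u)\le4\cdot2^{-J}.\tag{10}$$

### 4.3 One stage

Fix $j$, and put $\mathcal G=\sigma(y,AU)$. The set $\mathcal U=\mathcal N_j\cap B(u,5h)$ is deterministic and has at most $e^{D(h)}$ points. Fix $p^*\in\mathcal U$ with $d(p^*,u)\le h/64$, and put $w=Ae_{p^*}(u)$.

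For $v,p\in\mathcal U$, decompose
$$e_v(p)=\alpha_{v,p}\,e_v(u)+f_{v,p},\qquad f_{v,p}\perp U,V,\qquad\|f_{v,p}\|\le1.$$
The Gaussian vector $Af_{v,p}$ is independent of $(y,AU,AV)$, and hence of $\mathcal E(v)$. Let $\Omega(t)$ be the event that
$$\|\Pi_EAf_{v,p}\|\le\kappa(E)+t\qquad\text{for all }v,p\in\mathcal U\text{ and }E\in\mathcal E(v).$$
Gaussian concentration, (9) and a union bound give
$$\mathbb P(\Omega(t)^c\mid\mathcal G)\le e^{2D(h)-t^2/2}.\tag{11}$$

**Lemma 7.** Let $C_1=2(\Lambda+1)$. Suppose that $d(v_j,u)\le2h$, that $\Omega(t)$ holds, and that
$$\|\Pi_Ew\|>C_1(\kappa(E)+t)\quad\text{for some }E\in\mathcal E(p^*).\tag{12}$$
Then $d(v_{j+1},u)\le h$.

*Proof.* We have $p^*\in\mathcal C_j\subseteq\mathcal U$. Let $(v,p,\hat E)$ be the maximizer, and suppose $d(p,u)>h$.

Since $d(p,v)\le6h$ and $d(u,v)\le5h$, we have $\theta_v(p)\theta_v(u)\le\sqrt{37\cdot26}\,h^2<32h^2$. By (8),
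$$|\alpha_{v,p}|\le\sqrt{1-32^{-2}},\qquad|\alpha_{v,p^*}|\ge\sqrt{1-64^{-2}}.$$
These two bounds differ by more than $1/3000$.

Put $\hat\rho=\|\Pi_{\hat E}Ae_v(u)\|$. The maximizer scores at least as much as $(v,p^*,\hat E)$. On $\Omega(t)$ this forces $\hat\rho\le6000(\kappa(\hat E)+t)$. The maximal score is therefore at most
$$\hat\rho+\kappa(\hat E)+t-\Lambda\kappa(\hat E)\le\Lambda t.$$
But by (12), the score of $(p^*,p^*,E)$ is at least
$$\tfrac12\|\Pi_Ew\|-(\Lambda+1)\kappa(E)-t>\Lambda t.$$
This is a contradiction. ∎

The hypothesis $d(v_j,u)\le2h$ is automatic at $j=1$, and the conclusion supplies it at the next stage. Condition (12) concerns a single deterministic center, which is why the same sample can be used at every stage.

### 4.4 Proof of (a) and (b)

For the center $p^*$, the triples $(y_i,z_i,w_i)$ are i.i.d. copies of $(Y,\pm Z,W)$, with $\theta=\theta_{p^*}(u)\in[h,1.01h]$. The fixed sign does not affect the class of rectangles.

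**Lemma 8.** If $mR_k(\theta)\ge8k\log m$, then with probability at least $1-2\exp(-cmR_k(\theta)/\log m)$, some $E\in\mathcal E(p^*)$ of order $k$ satisfies $\|\Pi_Ew\|\ge\frac14\sqrt{mR_k(\theta)}$.

*Proof.* Since $R_k\le1$, the hypothesis implies $k\le m$. Put $\ell=\log m$. Choose disjoint rectangles with probabilities $p_l$ and conditional means $b_l=\mathbb E[W\mid B_l]$ such that $\sum p_lb_l^2\ge\frac34R_k(\theta)$.

Jensen's inequality gives $e^{xb_l}\le e^{x^2/2}/p_l$ for all $x$, so $b_l^2\le2\log(1/p_l)$. Discard the rectangles with $p_l<1/m$. Together they contribute at most $2k\ell/m$.

For the remaining rectangles, put $s=\sum b_l\mathbf 1_{B_l}$. Then
$$r:=\mathbb Es^2=\mathbb E\,sW\ge R_k(\theta)/2,\qquad s^2\le2\ell.$$
Also $\mathbb P(|W|>x\mid B_l)\le2me^{-x^2/2}$, so $\mathbb E[|W|^q\mid B_l]\le(Cq\ell)^{q/2}$. For integers $q\ge2$ it follows that
$$\mathbb E|sW|^q\le q!\,r(C\ell)^{q-1},\qquad\mathbb Es^{2q}\le r(2\ell)^{q-1}.$$
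Bernstein's inequality gives $\sum s_iw_i\ge mr/2$ and $\sum s_i^2\le2mr$, with probability at least $1-2e^{-cmr/\ell}$. The vector $(s_i)$ lies in a space $E$ of order $k$, so $\|\Pi_Ew\|\ge\sqrt{mr/8}$. ∎

*Proof of (a).* At stage $j$, take $t=\sqrt{4D(h)+2t_j+2}$. By (11), $\Omega(t)$ fails with probability at most $e^{-t_j-1}$. If the constant in (3) is large enough, Lemma 8 shows that (12) also fails with probability at most $e^{-t_j-1}$. Apply Lemma 7 inductively, and then (10). ∎

*Proof of (b).* Assume $\mu>0$. Put $\rho=|\langle y,AU\rangle|/\|y\|$, with $\rho=0$ if $y=0$, and condition on $\mathcal G$. Since $\langle e_{p^*}(u),U\rangle=\theta\ge h$,
$$\|\Pi_{\operatorname{span}(y)}w\|\ge h\rho-|g|,$$
where $g$ is conditionally a centered Gaussian of variance at most $1$.

Take $t=h\rho/(4C_1)$. If $h\rho\ge C_2\sqrt{1+D(h)}$ for a large absolute $C_2$, then $\Omega(t)$ and (12) both hold with conditional probability at least $1-3e^{-ch^2\rho^2}$. This applies at every scale
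$$h\ge\delta_*:=\max\Big(\delta,\ C_2\sqrt{1+\bar D(\delta)}\,/\rho\Big).$$
If the first failure among these scales occurs at stage $j$, the error is at most $8\cdot2^{-j}$, by (10). If there is no failure, it is at most $8\delta_*$. Thus
$$\mathbb E[d(\hat u,u)\mid\mathcal G]\le8\delta_*+24\sum_j2^{-j}e^{-c4^{-j}\rho^2}\le C\Big(\delta+\frac{\sqrt{1+\bar D(\delta)}}\rho\Big).$$

By Markov's inequality, the event $\langle y,AU\rangle\ge m\mu/2$ fails with probability at most $2\sigma/(\mu\sqrt m)$. When it fails, use $d\le1$. When it holds, $1/\rho\le2\|y\|/(m\mu)$. Since $\mathbb E\|y\|\le\eta\sqrt m$, part (b) follows. ∎

### 4.5 Recovering the bound (1)

Assume the hypotheses of (1), and use three batches of $m$ observations.

The first batch fixes the scale. Put $b=\frac23\|\hat x_{\rm PVY}\|$ and $T=S\cap K/b$, with $T=S$ if $b=0$. For a cone one can simply take $T=S\cap K$. Compute $\hat u$ from the second batch, and $\hat x=P_K\,x(\hat u)$ from the third. We show that $\mathbb E\|\hat x-\mu u\|$ is at most $C$ times the right side of (1).

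If $K\subseteq tB_2^n$, the error is at most $2t$. Otherwise $K$ contains a segment of length $t$, so $w_t(K)/t\ge\sqrt{2/\pi}$. Projection at most doubles the error. By (2), it therefore suffices to bound $\mu\,\mathbb Ed(\hat u,u)$ for $\mu>0$.

When $\|\hat x_{\rm PVY}-\mu u\|>\mu/2$, we have $\mu\, d(\hat u,u)\le2\|\hat x_{\rm PVY}-\mu u\|$, and (1) bounds this contribution.

In the remaining case, $\mu/3\le b\le\mu$ and $u\in T$. Put $\delta=t/b$, and consider a packing defining $D(h)$ for some $h\ge\delta$. At least half of its points lie in one of the two closed hemispheres determined by its center. Scaled by $b$, they form a subset of $K$ with Euclidean separation at least $bh/64$ and diameter at most $15bh$.

The ratio $w_t(K)/t$ is nonincreasing for star-shaped $K$. Sudakov's inequality therefore gives $\sqrt{1+\bar D(\delta)}\le Cw_t(K)/t$. Since $\mu\delta\le3t$, Theorem 2(b) completes the argument. ∎

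## 5. Proof of Theorem 3

Put $\theta_1=\min(5h,1)$. From a packing defining $D(h)$, retain at least half of the points so that all have nonnegative inner product with $u_0$, where $u_0$ is the center or its negative. Let $u$ be uniform on these points. We claim that one observation satisfies
$$I(u;(a,y))\le\mathcal I(\theta_1).\tag{13}$$

The observations are conditionally i.i.d., so the whole sample then carries information at most $m\mathcal I(\theta_1)$. By Fano's inequality, the probability of misidentifying $u$ is at least
$$1-\frac{(D(h)-3)/2+\log2}{D(h)-\log2}\ge\frac12.$$
An error of at most $h/128$ identifies $u$, so the theorem follows.

To prove (13), we may assume that $Y$ takes finitely many values. Indeed, quantizing $Y$ can only decrease $R$, and the mutual information converges along refining dyadic quantizers.

Let $q_l(x)=Q(\{l\}\mid x)$, omitting outcomes of probability zero. Let $P_t$ be the Ornstein–Uhlenbeck semigroup, and put
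$$H(t)=\sum_l\mathbb E\,[P_tq_l\log P_tq_l],$$
where expectations are with respect to the standard Gaussian measure. Define $t_1$ by $e^{-t_1}=\sqrt{1-\theta_1^2}$. Each retained point has $\langle u,u_0\rangle=e^{-t}$ for some $0\le t\le t_1$.

Use $P_{t_1}q_l(\langle a,u_0\rangle)$ as a reference law for $y$ given $a$. The mutual information is at most the average Kullback–Leibler divergence to this reference. For a fixed $u$, that divergence equals
$$H(0)-\sum_l\mathbb E\,[P_tq_l\log P_{t_1}q_l].\tag{14}$$

Put $s=(t+t_1)/2$. Jensen's inequality gives $\log P_{t_1}q_l\ge P_{t_1-s}\log P_sq_l$. By symmetry of the semigroup, (14) is at most $H(0)-H(s)$, which is at most $H(0)-H(t_1)$ because $H$ is nonincreasing. If $t_1=\infty$, then (14) equals $H(0)-H(\infty)$ directly.

Finally, de Bruijn's identity [16] states that
$$-H'(t)=\sum_l\mathbb E\frac{((P_tq_l)')^2}{P_tq_l}\qquad(t>0).$$
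With $\alpha=e^{-t}=\sqrt{1-\theta^2}$, Gaussian integration by parts gives
$$\mathbb E[Wq_l(\alpha z+\theta W)]=(\theta/\alpha)(P_tq_l)'(z).\tag{15}$$
Thus $R(\theta)=-(\theta/\alpha)^2H'(t)$. In particular, $R$ is a rescaled smoothed Fisher information, a notion used for location estimation in [17].

The function $H$ is continuous on $[0,\infty]$, and $dt=\theta\,d\theta/\alpha^2$. Integrating gives $H(0)-H(t_1)=\mathcal I(\theta_1)$, which proves (13). ∎

## 6. Proof of Corollary 4

We prove that
$$R_1(\theta)\ge c_Q\theta^\beta\qquad(0<\theta\le0.51),\tag{16}$$
and that, for piecewise smooth links,
$$R(\theta)\le C_Q\theta^\beta\qquad(0<\theta\le1).\tag{17}$$

The upper bound then follows from Theorem 2(a) with $k_j=1$ and $t_j=t+J-j$, because $(1+t_j)2^{j\beta}\le2t\delta^{-\beta}$. The lower bound follows from Theorem 3, because (17) gives $\mathcal I(\theta)\le C_Q\theta^\beta$.

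Below, $\alpha=\sqrt{1-\theta^2}$ and $\varphi$ is the standard normal density.

**Proof of (16) with exponent 2.** Choose $y_0$ such that $F(x)=Q((-\infty,y_0]\mid x)$ is not almost everywhere constant. Put
$$G(\theta,\tau)=\mathbb E[WF(X)\mathbf 1\{Z\le\tau\}],$$
so that $R_1(\theta)\ge G(\theta,\tau)^2$.

Write $Z=\alpha X+\theta W'$ and $W=\theta X-\alpha W'$, where $W'$ is a standard normal independent of $X$. Integrating over $W'$ gives
$$G(\theta,\tau)/\theta=\mathbb E[XF(X)\mathbf 1\{Z\le\tau\}]+\alpha\varphi(\tau)\,\mathbb EF(\alpha\tau+\theta W).$$
At a Lebesgue point $\tau$ of $F$, as $\theta\to0$, this converges to
$$\int_{-\infty}^\tau xF(x)\varphi(x)\,dx+\varphi(\tau)F(\tau).$$
If the limit vanished for almost every $\tau$, then $\varphi F$ would agree almost everywhere with a solution of $g'=-xg$. That would make $F$ constant. Hence $R_1(\theta)\ge c_Q\theta^2$ for small $\theta$.

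For any fixed $\theta\in(0,1)$, the Hermite expansion shows that $P_tF$ is nonconstant, where $e^{-t}=\alpha$. By (15), $G(\theta,\tau)\neq0$ for some $\tau$. Each $G(\cdot,\tau)$ is continuous on $(0,1)$, so compactness extends the bound to $(0,0.51]$.

**Proof of (16) with exponent 1.** Now choose $y_0$ so that $F$ has one-sided limits $F_+\ne F_-$ at a point $\tau$. The rectangle $B=(-\infty,y_0]\times[\tau-\theta,\tau+\theta]$ has probability at most $\theta$. Moreover,
$$\frac{\mathbb E\,W\mathbf 1_B}\theta=\int_{-1}^1\varphi(\tau+\theta s)\,\mathbb E\big[WF(\alpha(\tau+\theta s)+\theta W)\big]\,ds.$$
The argument of $F$ is $\tau+\theta(s+W)+O(\theta^2)$. By dominated convergence, the integral tends to
$$(F_+-F_-)\,\varphi(\tau)\int_{-1}^1\varphi(s)\,ds\ne0.$$
Thus $R_1(\theta)\ge c_Q\theta$ for small $\theta$. The preceding case covers the remaining values.

**Proof of (17).** Let $X'=\alpha Z+\theta W''$, where $W''$ is a further independent standard normal. For finite-valued $Y$,
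$$\mathbb E[Wq_l(X)\mid Z]=\mathbb E[W(q_l(X)-q_l(X'))\mid Z].$$
Factoring the difference and applying Cauchy–Schwarz gives
$$\mathbb E[Wq_l(X)\mid Z]^2\le4\,\mathbb E[q_l(X)\mid Z]\ \mathbb E\Big[W^2\big(\sqrt{q_l(X)}-\sqrt{q_l(X')}\big)^2\,\Big|\,Z\Big].$$
Divide by $\mathbb E[q_l(X)\mid Z]$, sum over $l$ and take expectations:
$$R(\theta)\le4\,\mathbb E\big[W^2\operatorname{Hel}^2\big(Q(\cdot|X),Q(\cdot|X')\big)\big].$$
This extends to general $Y$ by martingale convergence, since quantization decreases Hellinger distance.

Let $\theta\le1/2$. Pairs $X,X'$ in the same smooth piece contribute $O_Q(\theta^2)$. Given $W$ and $W''$, a fixed breakpoint lies between $X$ and $X'$ with probability at most $\theta|W-W''|$. The other pairs therefore contribute $O_Q(\theta)$.

If $Q$ has no jump, the one-sided Hellinger limits at each breakpoint have the same distribution function, so they coincide. After changing $Q$ at finitely many points, the smoothness bound holds on all of $\mathbb R$ with a larger $L$. Only the $O_Q(\theta^2)$ term then remains.

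For $\theta>1/2$, use $R\le1$. ∎
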